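\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ztr}{\mathbf{Z}_{\mathrm{tr}}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\hF}{\widehat{\mathcal{F}}}
\newcommand{\Cor}{\mathbf{Cor}}
\newcommand{\HI}{\mathbf{HI}}
\newcommand{\PST}{\mathbf{PST}}
\newcommand{\NST}{\mathbf{NST}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\oM}{\overset{M}{\otimes}}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}
\newcommand{\eff}{{\operatorname{eff}}}
\newcommand{\Nis}{{\operatorname{Nis}}}
\renewcommand{\epsilon}{\varepsilon}

\swapnumbers
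\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[lemma]{}
\numberwithin{equation}{section}

\begin{document}
\title[Somekawa's $K$-groups over an arbitrary field]{Somekawa's $K$-groups and Voevodsky's Hom groups over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that Somekawa's $K$-group of a family of semi-abelian varieties is isomorphic to a Hom group in Voevodsky's category of effective motivic complexes, over every field and with integral coefficients. Over a perfect field this is due to Kahn and Yamazaki, who allow all homotopy invariant sheaves with transfers. We show that their more general statement fails over every imperfect field.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

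The main result of this paper is an isomorphism
\begin{equation}\label{main}
K(k;G_1,\dots,G_n)\iso \Hom_{\DM_-^\eff}(\Z,G_1[0]\otimes\dots\otimes G_n[0])
\end{equation}
for an \emph{arbitrary} field $k$ and semi-abelian $k$-varieties $G_1,\dots,G_n$ (Theorem \ref{tmain}). The source is the group of Kato and Somekawa \cite{som}, the target is computed in Voevodsky's category of effective motivic complexes over $k$, and no prime is inverted.

For $k$ perfect, Kahn \cite{kahn} constructed \eqref{main} and showed that it is onto. Kahn and Yamazaki \cite{ky} proved that it is bijective, still for $k$ perfect, and with any homotopy invariant Nisnevich sheaves with transfers in place of the $G_i$. Ivorra and R\"ulling \cite{ir} described the tensor product of such sheaves at all function fields over a perfect field, but by relations different from Somekawa's. Over an imperfect field of characteristic $p$, Suslin \cite{suslin} reduced the theory of motivic complexes to the perfect closure after inverting $p$. That reduction loses all $p$-primary information, whereas \eqref{main} retains it, for instance over local and global fields of characteristic $p$.

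We also prove the following complements.
\begin{itemize}
\item The isomorphism holds for a class of sheaves which we call tame. It contains the semi-abelian varieties and the sheaves coming from a perfect field over which $k$ is finitely generated. So we recover the theorem of \cite{ky} and extend it to all generic stalks of the tensor product (Corollary \ref{stalks}).
\item It is enough to impose those of Somekawa's relations in which the rational function equals $1$ at every pole. These involve no local symbols.
\item Some restriction on the sheaves is necessary. Over every imperfect field there is a homotopy invariant sheaf with transfers for which Somekawa's relations do not suffice, however the local symbols are defined (Theorem \ref{twound}).
\item The description of higher Chow groups of $0$-cycles on products given in \cite[Th. 1.5]{ky} in characteristic $0$ holds integrally over every field (Theorem \ref{tcycles}).
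\end{itemize}

Over an imperfect field, Somekawa's group involves inseparable points and non-smooth curves, on which a sheaf on smooth $k$-schemes has no given values. We proceed in three steps.
\begin{enumerate}
\item Extend sheaves to inseparable points, and present the target of \eqref{main} as the quotient of a Mackey product by ``geometric'' relations (Proposition \ref{pgeo} and Lemma \ref{lgeo}).
\item Deduce Somekawa's relations from the geometric ones (Theorem \ref{tfact}). In \cite{kahn} this rests on the cancellation theorem; here it is a computation on a curve.
\item Deduce the geometric relations from Somekawa's, by means of a reciprocity law (Theorem \ref{trec}).
\end{enumerate}

The geometric relations, and the idea of using the Steinberg relation to bring symbols into general position, come from \cite{ky}. We separate the poles of two entries at a time, which keeps the argument short and requires no smoothness of the curve. Step (1) uses strict homotopy invariance over an arbitrary field. That theorem appears in a preprint of Druzhinin \cite{dru}; Appendix \ref{app} derives the case we need from published results.

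\section{Mackey functors and inseparable points}

\begin{para}
Fix a field $k$. We use the categories $Sm/k$, $\Cor$, $\PST$, $\NST$ and $\HI_\Nis$ of smooth $k$-schemes, finite correspondences, presheaves with transfers, Nisnevich sheaves with transfers, and homotopy invariant such sheaves \cite{mvw}. We write $\Ztr(X)$ for a representable presheaf, $C_*$ for the Suslin complex and $h_0(\sF)$ for the largest homotopy invariant quotient of $\sF\in\PST$.

A \emph{function field} is a finitely generated extension $K/k$ of transcendence degree $1$, not necessarily separable. Its \emph{places} are the closed points $c$ of its regular projective model $C_K$, with local ring $\sO_c$, valuation $v_c$ and residue field $k(c)$. Open subsets of $C_K$ are assumed nonempty. For $u,h\in K^*$, let $|u|$ be the support of the divisor of $u$, and let
\[(u,h)_c=(-1)^{v_c(u)v_c(h)}\bigl(u^{v_c(h)}h^{-v_c(u)}\bigr)(c)\]
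be the tame symbol. We choose the sign of the residue map in Milnor $K$-theory so that, for all $u_i\in K^*$ and every uniformiser $\pi$ at $c$,
\begin{equation}\label{milnor}
\partial_c\{u_1,\dots,u_r,\pi\}=\{(u_1,\pi)_c,\dots,(u_r,\pi)_c\}.
\end{equation}
\end{para}

\begin{para}
A \emph{Mackey functor} $A$ assigns an abelian group $A(E)$ to every finite extension and every function field $E$ of $k$. It has functorial restriction maps for all $k$-embeddings, which we omit from the notation, and functorial traces $\Tr_{E'/E}$ for finite ones. We require that $\Tr_{E'/E}(a)=[E':E]a$ for $a\in A(E)$. The usual base change formula holds in our examples, but is not needed as an axiom.

The \emph{Mackey product} $(A_1\oM\cdots\oM A_n)(k)$ is generated by symbols $\{a_1,\dots,a_n\}_{E/k}$, where $E/k$ is finite and $a_i\in A_i(E)$. The relations are additivity in each entry and the projection formula
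\[\{a_1,\dots,\Tr_{E'/E}a_i,\dots,a_n\}_{E/k}=\{a_1,\dots,a_i,\dots,a_n\}_{E'/k}\]
for $a_i\in A_i(E')$ and $a_j\in A_j(E)$, $j\ne i$.
\end{para}

\begin{para}\label{hat}
For $X\in Sm/k$, let $H_0(X_E)$ be the $0$-th Suslin homology group of the smooth $E$-scheme $X_E$, a quotient of the group $Z_0(X_E)$ of $0$-cycles. Both groups are Mackey functors in $E$, and covariant in $X\in\Cor$. For $\sF\in\PST$ we obtain a Mackey functor
\[\hF(E)=\Bigl(\bigoplus_X\sF(X)\otimes H_0(X_E)\Bigr)\Big/\bigl\langle\gamma^*a\otimes z-a\otimes\gamma_*z\bigr\rangle,\]
where $\gamma$ runs through the finite correspondences over $k$. The functor $\sF\mapsto\hF$ commutes with colimits and sends $\Ztr(X)$ to $E\mapsto H_0(X_E)$. For $a\in\sF(X)$ and $x\in X(E)$, we write $a(x)$ for the class of $a\otimes[x]$.
\end{para}

\begin{para}
Let $G$ be a smooth commutative algebraic $k$-group. A finite locally free morphism $Y'\to Y$ has a trace $G(Y')\to G(Y)$, compatible with arbitrary base change \cite[6.3]{sga4}; so $G$ is a Mackey functor. It is also a sheaf with transfers, compatibly with extension of the base field. Indeed, the construction by symmetric powers in \cite[proof of Lemma 3.2]{spsz} does not use perfectness.
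\end{para}

\begin{lemma}\label{lgroup}
The map $\iota:G(E)\to\widehat G(E)$, $x\mapsto\id_G(x)$, is a surjective morphism of Mackey functors. It is bijective if $G$ is semi-abelian.
\end{lemma}

\begin{proof}
The group law is the sum of the two projections in $G(G\times G)$, so $\iota$ is additive. It clearly commutes with restriction. For traces it suffices to treat $E'=E[t]/(P)$ and $x\in G(E')$. Let $B$ be the affine $k$-space of monic polynomials of degree $\deg P$, and $B'\to B$ the scheme of roots of the universal polynomial. Then $B'$ is again an affine space. The Weil restriction $Y=R_{B'/B}(G\times B')$ is smooth over $B$ \cite[7.6]{blr}, so $Y$ and $Y'=Y\times_BB'$ are smooth over $k$.

Let $\xi:Y'\to G$ be the universal morphism, $\gamma$ the finite correspondence $Y\leftarrow Y'\to G$, and $y\in Y(E)$ the point defined by $(P,x)$. We have $\gamma_*[y]=\Tr_{E'/E}[x]$ and $\gamma^*\id_G=\Tr_{Y'/Y}\xi$. Hence
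\[\Tr_{E'/E}\iota(x)=(\Tr_{Y'/Y}\xi)(y)=\iota(\Tr_{E'/E}x).\]
Since $\widehat G(E)$ is generated by traces of elements $a(x)=\iota(a\circ x)$, the map $\iota$ is onto.

If $G$ is semi-abelian, then $G_E$ is homotopy invariant on $Sm/E$. So $a\otimes z\mapsto z^*(a_E)$ is a well-defined left inverse of $\iota$.
\end{proof}

\begin{para}\label{descent}
Suppose that $k$ is finitely generated over a perfect field $k_0$. Regular $k$-schemes of finite type, and their localisations, are then limits of smooth $k_0$-schemes. A presheaf with transfers $\sG$ over $k_0$ extends to them by continuity. In particular it restricts to a presheaf with transfers $\sG_k$ over $k$. This restriction commutes with colimits, sends $\Ztr(X)$ to $\Ztr(X_k)$, and preserves $\HI_\Nis$.

The map $a\otimes z\mapsto z^*a$ is an isomorphism of Mackey functors
\begin{equation}\label{eqdescent}
\widehat{\sG_k}(E)\iso h_0(\sG)(E).
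\end{equation}
Indeed, both sides commute with colimits in $\sG$, and both equal $H_0(X_E)$ for $\sG=\Ztr(X)$.
\end{para}

\section{Mackey products and motives}

\begin{para}
As in \cite[Lecture 14]{mvw}, $\DM_-^\eff$ is the localisation of $D^-(\NST)$ at the $\A^1$-weak equivalences. Its tensor product is computed by resolving each factor by sums of representable presheaves. For $k$ perfect this is equivalent to the category used in \cite{kahn,ky}.
\end{para}

\begin{lemma}\label{lhom}
For $\sF_1,\dots,\sF_n\in\NST$ we have
\[\Hom_{\DM_-^\eff}(\Z,\sF_1[0]\otimes\dots\otimes\sF_n[0])=h_0(\sF_1\otimes_\PST\dots\otimes_\PST\sF_n)(k).\]
\end{lemma}

\begin{proof}
Let $P$ be the tensor product of resolutions of the $\sF_i$ in $\PST$ by sums of representables. It lies in degrees $\le0$, and $H^0(P)$ is the tensor product of the $\sF_i$ in $\PST$. The map $P\to C_*P$ is an $\A^1$-weak equivalence, and the cohomology sheaves of $C_*P$ lie in $\HI_\Nis$ \cite[14.4, 2.19 and 22.3]{mvw}. By Theorem \ref{tshi} and the finiteness of Nisnevich cohomological dimension, the hypercohomology of $C_*P$ is homotopy invariant. Thus $C_*P$ is $\A^1$-local, and the left hand side is $H^0(C_*P(k))=h_0(H^0(P))(k)$.
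\end{proof}

\begin{para}
Let $a_i\in\sF_i(X_i)$ and $z_i\in H_0(X_{i,E})$, with $E/k$ finite. We may evaluate the section $a_1\boxtimes\dots\boxtimes a_n$ of the tensor product on the $0$-cycle $\Tr_{E/k}(z_1\times\dots\times z_n)$ of $X=\prod X_i$. By Lemma \ref{lhom}, this defines
\begin{equation}\label{Phi}
\Phi:(\hF_1\oM\cdots\oM\hF_n)(k)\to\Hom_{\DM_-^\eff}(\Z,\sF_1[0]\otimes\dots\otimes\sF_n[0]).
\end{equation}
\end{para}

\begin{prop}[cf. {\cite[Th. 6.2]{ky}}]\label{pgeo}
The map $\Phi$ is onto. Its kernel is generated by the elements
\begin{equation}\label{geo}
\sum_{c\in V}v_c(h)\{a_1(x_1(c)),\dots,a_n(x_n(c))\}_{k(c)/k},
\end{equation}
where $K$ is a function field, $V\subset C_K$ is open, $h\in K^*$ equals $1$ on $C_K-V$, the $x_i:V\to X_i$ are morphisms to smooth $k$-schemes, and $a_i\in\sF_i(X_i)$.
\end{prop}

\begin{proof}
Define $\widetilde\sF$ as in \S\ref{hat}, with $Z_0$ in place of $H_0$. Let $\sF$ be the tensor product of the $\sF_i$ in $\PST$. The formula for $\Phi$ also gives a map
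\[(\widetilde\sF_1\oM\cdots\oM\widetilde\sF_n)(k)\to\sF(k),\]
which we claim is bijective. Both sides commute with colimits in each $\sF_i$, so we may take $\sF_i=\Ztr(X_i)$. The target is then $Z_0(X)$. By the projection formula, the source is generated by the symbols $\{[x_1],\dots,[x_n]\}_{E/k}$ with $x=(x_i)\in X(E)$. Such a symbol is $[E:k(x)]$ times the corresponding symbol over the residue field $k(x)$. These last symbols map bijectively to the basis of $Z_0(X)$, which proves the claim.

We thus have surjections
\[\sF(k)\to(\hF_1\oM\cdots\oM\hF_n)(k)\overset{\Phi}{\longrightarrow}h_0(\sF)(k)\]
whose composite is the canonical one. Put $\square=\P^1-\{1\}$. The kernel of the composite is the image of $i_0^*-i_\infty^*$ on $\sF(\square)$. The group $\sF(\square)$ is generated by the $\gamma^*(a_1\boxtimes\dots\boxtimes a_n)$, with $\gamma\subset\square\times X$ integral, finite and surjective over $\square$. The normalisation of $\gamma$ is $V=h^{-1}(\square)$ for a finite map $h:C_K\to\P^1$. The cycle $i_0^*\gamma-i_\infty^*\gamma$ is the image in $X$ of the divisor of $h$, so we obtain an element \eqref{geo}.

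Conversely, \eqref{geo} is zero if $h$ is algebraic over $k$. Otherwise it arises in this way from the image of the cycle $h^{-1}(\square)$ in $\square\times X$.
\end{proof}

\section{Tame sheaves and local symbols}

\begin{para}
Let $A$ be a Mackey functor. Suppose given, for every place $c$ of every function field $K$, a subgroup $A(\sO_c)\subset A(K)$ and a biadditive \emph{local symbol}
\[\partial_c:A(K)\times K^*\to A(k(c)).\]
We say that $g\in A(K)$ is \emph{regular} at $c$ if $g\in A(\sO_c)$, and that $c$ is a \emph{pole} of $g$ otherwise.

A \emph{cocharacter} $\chi$ of $A$ over a $k$-scheme $V$ is a family of homomorphisms $\chi_x:E^*\to A(E)$, indexed by the points $x\in V(E)$ and compatible with restriction, with the following property. For $x\in V(\sO_c)$ and $u,h\in K^*$,
\[\partial_c(\chi_x(u),h)=\chi_{x(c)}((u,h)_c),\]
and $\chi_x(u)$ is regular at $c$ if $v_c(u)=0$. Cocharacters pull back along morphisms $V'\to V$. We omit the index $x$ from now on.
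\end{para}

\begin{para}\label{tame}
We call $A$, with these data, \emph{tame} if the following conditions hold for every function field $K$. Here $L$ denotes any finite extension of $K$, and $d$ any place of $L$ above $c$.
\begin{itemize}
\item[(T1)] Each $g\in A(K)$ has finitely many poles. If $g$ is regular at $c$, then it is regular at $d$, and there is $g(c)\in A(k(c))$, independent of $(L,d)$, with $\partial_d(g,h)=v_d(h)g(c)$ for all $h\in L^*$. If $g$ comes from $a\in A(E)$, with $E\subset K$ finite over $k$, then $g$ has no poles and $g(c)=a$.
\item[(T2)] For $g\in A(L)$ and $h\in K^*$,
\[\partial_c(\Tr_{L/K}g,h)=\sum_{d\mid c}\Tr_{k(d)/k(c)}\partial_d(g,h).\]
\item[(T3)] Given $g\in A(K)$ and a uniformiser $\pi$ at $c$, there are $x\in A(k(c))$ and a cocharacter $\chi$ over $k(c)$ such that, for all $(L,d)$ and $h\in L^*$,
\[\partial_d(g,h)=v_d(h)x+\chi((\pi,h)_d).\]
\item[(T4)] Given $g\in A(K)$ and a finite set $S$ of places, we can write
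\[g=g_0+\sum_j\Tr_{L_j/K}\chi_j(u_j),\]
where $g_0$ is regular on $S$, each $\chi_j$ is a cocharacter over an open subset of $C_{L_j}$ containing all places above $S$, and $u_j\in L_j^*$ is a unit above every point of $S$ at which $g$ is regular.
\end{itemize}
By (T3), $\partial_c(g,h)=0$ whenever $h(c)=1$.

A \emph{tame sheaf} is an $\sF\in\HI_\Nis$ with a tame structure on $\hF$ satisfying one more condition.
\begin{itemize}
\item[(T5)] For $a\in\sF(X)$ and $x\in X(\sO_c)$, the element $a(x)\in\hF(K)$ is regular at $c$ with value $a(x(c))$. Every $g\in\hF(K)$ regular on an affine open set $V\subset C_K$ is a finite sum of elements $\Tr_{L/K}a(x)$, where $a\in\sF(X)$ and $x$ is a morphism from the preimage of $V$ in $C_L$ to $X\in Sm/k$.
\end{itemize}
\end{para}

\begin{prop}\label{psemi}
A semi-abelian variety $G$ is a tame sheaf, for the subgroups $G(\sO_c)$ and Somekawa's local symbols.
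\end{prop}

\begin{proof}
We identify $\widehat G$ with $G$ by Lemma \ref{lgroup}. Let $T$ be the toric part of $G$, and $K_c\supset\widehat\sO_c$ the completions at $c$. The separable closure $E$ of $k$ in $k(c)$ embeds in $\widehat\sO_c$. Given a uniformiser $\pi$, every $g\in G(K_c)$ is uniquely of the form
\begin{equation}\label{decomp}
g=g_0+\chi(\pi),\qquad g_0\in G(\widehat\sO_c),\quad\chi\in\Hom_E(\G_m,T_E).
\end{equation}
If $T_E$ is split, this follows from the properness of $G/T$ and Hilbert's Theorem 90. The general case follows by Galois descent from the unramified extension $K_c\otimes_EE'$, where $E'/E$ is a finite Galois extension splitting $T$. In these terms, the definition in \cite[(1.1)]{som} reads
\[\partial_c(g_0+\chi(u),h)=v_c(h)g_0(c)+\chi((u,h)_c)\qquad(u,h\in K_c^*).\]
So homomorphisms $\G_m\to T_E$ are cocharacters in our sense, and (T1) and (T3) hold. Condition (T5) is clear, with $X=G$ and $L=K$ in its second part.

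Both sides of (T2) commute with finite separable extension of $k$, and the restriction maps of $G$ are injective. We may therefore assume that $T$ is split. Since $L\otimes_KK_c=\prod L_d$, it is enough to treat one extension $L_d/K_c$. For $g=\chi(u)$, the assertion is the norm formula for the tame symbol. For $g\in G(\widehat\sO_d)$, the trace lies in $G(\widehat\sO_c)$. By base change its value at $c$ is $e\Tr_{k(d)/k(c)}g(d)$, where $e$ is the ramification index. This proves (T2).

For (T4), let $c\in S$ be a pole of $g$, with $E$ and $\chi$ as in \eqref{decomp}. Put $L=KE\subset K_c$, with the induced place $d$, so that $L_d=K_c$. Choose $u\in L^*$ which is a uniformiser at $d$ and a unit at all other places above $S$. Then $\Tr_{L/K}\chi(u)$ is regular on $S-\{c\}$, and $g-\Tr_{L/K}\chi(u)$ is regular at $c$. Subtract one such term for each pole in $S$.
\end{proof}

\begin{prop}\label{pperf}
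Let $k$ be finitely generated over a perfect field $k_0$, and let $\sG$ be a homotopy invariant Nisnevich sheaf with transfers over $k_0$. Then $\sG_k$ is tame, for the subgroups $\sG(\sO_c)$ and the local symbols of \cite[\S4]{ky}.
\end{prop}

\begin{proof}
We use \eqref{eqdescent}. By \cite{deg}, the sheaf $\sG$ is the degree $0$ part of a graded homotopy invariant sheaf $\sG_*$ whose values on fields form a cycle module over $k_0$ in the sense of \cite{rost}. Thus $\sG_*(K)$ is a $K_*^M(K)$-module, and there are residues $r_c:\sG_j(K)\to\sG_{j-1}(k(c))$ with kernel $\sG_j(\sO_c)$. They commute with traces as in (T2), and with restriction along unramified extensions. For $b\in\sG_j(\sO_c)$ they satisfy
\[r_c(\{h\}b)=v_c(h)b(c),\qquad r_c(\{h,u\}b)=\{(u,h)_c\}b(c).\]
The local symbol is $\partial_c(g,h)=r_c(\{h\}g)$. This gives (T1) and (T2). It also shows that a section $b$ of $\sG_{-1}$, over a point or an open subset of a curve $C_L$, defines a cocharacter $u\mapsto\{u\}b$. Condition (T5) holds because a section of $\sG$ over $V$ comes from a smooth $k_0$-scheme $X_0$, and we may take $X=(X_0)_k$.

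For the other two conditions we use the following lifting property.

\smallskip
\noindent$(*)$ \emph{Let $S\ni c$ be a finite set of places and $b_0\in\sG_{-1}(k(c))$. There are a finite extension $L/K$, a place $d$ \'etale over $c$ with $k(d)=k(c)$, and $b\in\sG_{-1}(L)$ regular above $S$, such that $b(d)=b_0$.}
\smallskip

To prove it, extend $b_0$ to a smooth affine $k_0$-variety $X$ with function field $k(c)$. Let $m=\dim X$, let $\bar X$ be a projective closure, and let $R$ be the semi-local ring of $C_K$ at $S$. The generic point of $X$ defines a rational point $z$ of the fibre $X_{k(c)}$ of $X_R=X\times_{k_0}R$. We choose successively $m$ hypersurfaces of $\bar X_R$ through $z$ whose equations give a basis of the cotangent space of this fibre at $z$. We require that each of them contain, in the closed fibres of the intersection of the preceding ones, no component of positive dimension and no component of the part lying in $\bar X_R-X_R$. This is possible because forms of large degree can be prescribed on the first infinitesimal neighbourhood of $z$ and at finitely many other closed points.

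The intersection $Z$ of these hypersurfaces is proper over $R$, and its closed fibres are finite and lie in $X_R$. Hence $Z$ is finite over $R$ and contained in $X_R$. It is \'etale over $R$ at $z$. Take for $L$ the function field of its component through $z$, and for $b$ the pull-back of $b_0$ from $X$. This proves $(*)$.

Apply $(*)$ to $b_0=r_c(g)$. If $u$ is a uniformiser at $d$ and a unit at the other places above $S$, then $\Tr_{L/K}(\{u\}b)$ has residue $r_c(g)$ at $c$ and residue $0$ on $S-\{c\}$. This gives (T4). Moreover $g-\{\pi\}b$ is regular at $d$, with some value $x$. So the formula of (T3), with $\chi$ defined by $b_0$, holds at every place above $d$. Any place above $c$ is dominated by a place above $d$ which is \'etale over it with the same residue field. Therefore (T3) holds in general.
\end{proof}

\begin{para}\label{relations}
Let $A_1,\dots,A_n$ be tame Mackey functors, and $g=(g_1,\dots,g_n)$ a family with $g_i\in A_i(K)$. A pole of $g$ is a pole of some $g_i$. If $c$ is not a pole, we write $\{g(c)\}$ for $\{g_1(c),\dots,g_n(c)\}_{k(c)/k}$. If $g_j$ is regular at $c$ for all $j\ne i$, we put
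\[\sigma_c(g,h)=\{g_1(c),\dots,\partial_c(g_i,h),\dots,g_n(c)\}_{k(c)/k}.\]
This equals $v_c(h)\{g(c)\}$ when $c$ is not a pole. We call $g$ \emph{separated} if no two of the $g_i$ have a common pole. There are three kinds of relations in the Mackey product:
\begin{itemize}
\item \emph{Somekawa's relations} $\sum_c\sigma_c(g,h)$, for $g$ separated and any $h\in K^*$;
\item the \emph{geometric relations} $\sum_{c\in|h|}v_c(h)\{g(c)\}$, for any $g$ and for $h\in K^*$ equal to $1$ at every pole of $g$;
\item the \emph{elementary relations}, which are the geometric relations with $g$ separated.
\end{itemize}
An elementary relation is of both the other kinds. Let $K(k;A_1,\dots,A_n)$ be the quotient of the Mackey product by Somekawa's relations. For tame sheaves we put $K(k;\sF_1,\dots,\sF_n)=K(k;\hF_1,\dots,\hF_n)$. For semi-abelian varieties this is the group of \cite{som}, with the sign correction of \cite{rs}. For $k$ perfect it is the group of \cite{ky}.
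\end{para}

\begin{lemma}\label{lgeo}
For tame sheaves $\sF_1,\dots,\sF_n$, the kernel of $\Phi$ is generated by the geometric relations.
\end{lemma}

\begin{proof}
The elements \eqref{geo} are geometric relations by the first part of (T5). Conversely, consider a geometric relation with $h$ transcendental over $k$. All the $g_i$ are regular on the affine curve $V=h^{-1}(\square)$. Decompose $g_1$ as in (T5). By (T2) and the projection formula, the relation is a sum of geometric relations over finite extensions of $K$, with the same $h,g_2,\dots,g_n$ and with $g_1$ of the form $a(x)$. Repeating this for $g_2,\dots,g_n$, we obtain a sum of elements \eqref{geo}.
\end{proof}

The next lemma is used in both directions of the comparison.

\begin{lemma}\label{lapprox}
Let $S$ be a finite set of places of $K$, with prescribed values $a_s\in k(s)$ for $s\in S$. Let $\pi$ be a uniformiser at a place $c\notin S$. There are a place $y\notin S\cup\{c\}$ and $t,t'\in K$, both taking the prescribed values on $S$, such that $y$ is the only pole of $t$, the only poles of $t'$ are $y$ and $c$, and
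\[(t'/t)(y)=1,\qquad(\pi t')(c)=1.\]
\end{lemma}

\begin{proof}
Take any $y\notin S\cup\{c\}$, so that $C_K-\{y\}$ is the spectrum of a Dedekind ring $R$. The Chinese remainder theorem gives $t_0\in R$ with the prescribed values. It also gives $f\in K$, regular outside $\{c,y\}$ and vanishing on $S$, with $(\pi f)(c)=1$. A nonzero $w\in R$ vanishing on $S\cup\{c\}$ has a pole at $y$. Put $t=t_0+w^N$ and $t'=t+f$, with $N$ large.
\end{proof}

\section{The factorisation}

\begin{para}\label{rho}
Let $A_1,\dots,A_n$ be tame Mackey functors. In this section we compute in their Mackey product modulo the elementary relations. We first construct local terms by the method of Rosenlicht and Serre \cite[Ch. III]{serre}.

Let $g$ be separated, $h\in K^*$, and $c$ a place. Choose a finite set $\Sigma$ containing $c$ and the poles of $g$, and $h_c\in K^*$ with $(h_c/h)(c)=1$ and $h_c=1$ on $\Sigma-\{c\}$. Put
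\[\rho_c(g,h)=-\sum_{x\notin\Sigma}v_x(h_c)\{g(x)\}.\]
The quotient of two choices of $h_c$ gives an elementary relation. Hence $\rho_c$ is independent of $h_c$, and then also of $\Sigma$. It is additive in $h$ and vanishes if $h(c)=1$. If $c$ is not a pole, the elementary relation for $h_c$ gives $\rho_c(g,h)=\sigma_c(g,h)$. Taking $\Sigma\supset|h|$, the elementary relation for $h/\prod_{c\in\Sigma}h_c$ gives
\begin{equation}\label{rhorec}
\sum_c\rho_c(g,h)=0.
\end{equation}

Write $g=(g_1,g')$. Suppose that $g_1=\sum_j\Tr_{L_j/K}f_j$ and that all the families $(f_j,g')$ are separated. Then
\begin{equation}\label{rhotr}
\rho_c(g,h)=\sum_j\sum_{d\mid c}\rho_d((f_j,g'),h).
\end{equation}
To see this, take $\Sigma$ so large that every pole of an $f_j$ lies above it. By (T2) and the projection formula, $-\rho_c(g,h)$ is the sum of the $\rho_d((f_j,g'),h_c)$ over all $j$ and all $d$ not above $\Sigma$. Now apply \eqref{rhorec} on each $L_j$.
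\end{para}

\begin{thm}\label{tfact}
Somekawa's relations lie in the subgroup generated by the elementary relations.
\end{thm}

\begin{proof}
By \eqref{rhorec}, it suffices to show that $\delta_c=\rho_c-\sigma_c$ vanishes for every separated $g$. We may assume that $c$ is not a pole of $g'=(g_2,\dots,g_n)$. Let $P$ be the set of poles of $g'$. By (T2), formula \eqref{rhotr} holds for $\sigma_c$ as well, hence for $\delta_c$. We use it twice to pass to finite extensions of $K$, replacing $P$ by its preimage each time.

First, we may assume that $K$ contains an element $a\ne0,\pm1$ algebraic over $k$. This is an issue only for $k$ finite. In that case $g_1$ is a sum of traces of multiples of itself from the composites of $K$ with the extensions of $k$ of degrees $2$ and $3$.

Second, by (T4) for $P\cup\{c\}$, we may assume that $g_1=\chi(u)$. Here $\chi$ is a cocharacter over the complement of a finite set $Q$ disjoint from $P\cup\{c\}$, and $u$ belongs to the group $U$ of functions which are units on $P$.

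Put $S=P\cup Q$ and let $u$ vary in $U$. For $x\notin S$, the element $\delta_x((\chi(u),g'),h)$ is additive in $u$ and vanishes if $v_x(u)=0$. Therefore
\[\delta_x((\chi(u),g'),h)=v_x(u)\epsilon_x(h),\]
where $\epsilon_x$ is a homomorphism on $K^*$ which vanishes when $h(x)=1$. We must show that $\epsilon_c=0$.

Let $t\in K$ be transcendental over $k$ and equal to $1$ on $S$. Put
\[h=\frac{(1-at)(1+at)}{1-a^2t}.\]
For $b\in\{a,-a,a^2\}$, the Steinberg relation for the tame symbol gives $(t,1-bt)_x=b^{-v_x(1-bt)}$. Hence
\[\sum_{x\notin S}\sigma_x((\chi(t),g'),1-bt)=-\sum_{x\notin S}v_x\Bigl(\frac{1-bt}{1-b}\Bigr)\{\chi(b),g'(x)\}_{k(x)/k}.\]
The sum on the right is an elementary relation for the family $(\chi(b),g')$, so it vanishes. It follows that $\sum_{x\notin S}\sigma_x((\chi(t),g'),h)=0$. The same holds for $\rho_x$ by \eqref{rhorec}, because $h=1$ on $S$. Thus $\sum_{x\notin S}v_x(t)\epsilon_x(h)=0$. Now $h=1$ at the zeros of $t$, and $h/t=1$ at its poles. We conclude that
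\[\sum_{x\text{ pole of }t}v_x(t)\epsilon_x(t)=0.\]

Apply this to the two functions of Lemma \ref{lapprox} and subtract. The terms at $y$ cancel, leaving $\epsilon_c(\pi)=0$. Since the uniformisers at $c$ generate $K^*$, we get $\epsilon_c=0$.
\end{proof}

\section{Reciprocity and injectivity}

In this section $A_1,\dots,A_n$ are tame Mackey functors, and we compute in $\mathcal K=K(k;A_1,\dots,A_n)$. The first lemma is Somekawa's argument for \cite[Th. 1.4]{som}; see also \cite[\S8]{ky}.

\begin{lemma}\label{lstein}
Let $E/k$ be finite and let $I\subset\{1,\dots,n\}$ have $r$ elements. Take cocharacters $\chi_i$ over $E$ for $i\in I$, and $x_i\in A_i(E)$ for $i\notin I$. There is a homomorphism $\theta:K_r^M(E)\to\mathcal K$ sending $\{(a_i)_{i\in I}\}$ to the symbol over $E$ with entries $\chi_i(a_i)$ for $i\in I$ and $x_i$ for $i\notin I$.
\end{lemma}

\begin{proof}
Let $i\ne j$ be in $I$ and $a\in E-\{0,1\}$. On $E(t)$ take $g_i=\chi_i(1-a/t)$, $g_j=\chi_j(1-t)$ and $h=t$, with all other entries constant. This family is separated. The terms of Somekawa's relation at $0$, $1$ and $\infty$ vanish, because $g_j(0)=0$, $(1-t,t)_1=1$ and $g_i(\infty)=0$. Only the term at $a$ remains, and its entries in positions $i$ and $j$ are $-\chi_i(a)$ and $\chi_j(1-a)$.
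\end{proof}

\begin{para}\label{residue}
We now extend $\sigma_c$ to all families. Fix a place $c$ of $K$. Let $\Lambda_i\subset\Hom(K^*,A_i(k(c)))$ be generated by the maps
\[h\mapsto v_c(h)x\qquad\text{and}\qquad h\mapsto\chi((u,h)_c),\]
where $x\in A_i(k(c))$, $u\in K^*$ and $\chi$ is a cocharacter over $k(c)$. For $\lambda=(\lambda_i)\in\prod\Lambda_i$, there is a unique homomorphism $R_c(\lambda,-):K^*\to\mathcal K$ such that
\begin{equation}\label{unif}
R_c(\lambda,\pi)=\{\lambda_1(\pi),\dots,\lambda_n(\pi)\}_{k(c)/k}
\end{equation}
for every uniformiser $\pi$. It is unique because the uniformisers generate $K^*$. For existence we may assume, by additivity, that $\lambda_i(h)=\chi_i((u_i,h)_c)$ for $i$ in some set $I$, and $\lambda_i(h)=v_c(h)x_i$ for $i\notin I$. By \eqref{milnor} and Lemma \ref{lstein}, we can then take
\begin{equation}\label{explicit}
R_c(\lambda,h)=\theta\bigl(\partial_c\{(u_i)_{i\in I},h\}\bigr).
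\end{equation}

By (T3), $\partial_c(g_i,-)$ belongs to $\Lambda_i$ for every $g_i\in A_i(K)$. We write $R_c(g,h)$ for the resulting element of $\mathcal K$. It is additive in $h$ and in each $g_i$.
\end{para}

\begin{lemma}\label{lres}
a) If at most one $g_i$ has a pole at $c$, then $R_c(g,h)=\sigma_c(g,h)$.\\
b) If $h(c)=1$, then $R_c(g,h)=0$.\\
c) Let $L/K$ be finite, $h\in K^*$, $g_i\in A_i(L)$, and $g_j\in A_j(K)$ for $j\ne i$. Then
\[R_c((g_1,\dots,\Tr_{L/K}g_i,\dots,g_n),h)=\sum_{d\mid c}R_d(g,h).\]
\end{lemma}

\begin{proof}
In a), both sides are additive in $h$ and agree on uniformisers. For b), apply \eqref{unif} to $\pi$ and $h\pi$.

In c) we may assume that $h=\pi$ is a uniformiser at $c$. For $j\ne i$, condition (T3) for the uniformiser $-\pi$ gives
\[\partial_d(g_j,-)=v_d(-)x_j+\chi_j((-\pi,-)_d),\qquad x_j=\partial_c(g_j,\pi).\]
Expand $R_d(g,\pi)$ accordingly. Every term involving some $\chi_j$ vanishes by \eqref{explicit}, since $\{-\pi,\pi\}=0$. The remaining term is
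\[\{x_1,\dots,\partial_d(g_i,\pi),\dots,x_n\}_{k(d)/k},\]
by the argument for a). Sum over $d$, and use (T2), the projection formula and \eqref{unif}.
\end{proof}

\begin{thm}[Reciprocity]\label{trec}
For every function field $K$, every family $g$ and every $h\in K^*$, the sum $R(g,h)=\sum_cR_c(g,h)$ vanishes in $\mathcal K$.
\end{thm}

\begin{proof}
By Lemma \ref{lres} c), passing to a finite extension $L$ multiplies $R(g,h)$ by $[L:K]$. As in the proof of Theorem \ref{tfact}, we may therefore restrict ourselves to fields $K$ containing an element $a\ne0,1$ algebraic over $k$.

We argue by induction on the number of pairs of entries of $g$ having a common pole. If there are none, $R(g,h)$ is one of Somekawa's relations. Otherwise we may assume that $g_1,g_2$ is such a pair. For $i=1,2$, let $P_i$ be the set of all poles of those $g_l$, $l\ge3$, which have no pole in common with $g_i$. For $L/K$ finite and $f_i\in A_i(L)$, put
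\[B(f_1,f_2)=R((f_1,f_2,g_3,\dots,g_n),h),\]
computed on $L$. The induction hypothesis gives:

\smallskip
\noindent$(**)$ \emph{$B(f_1,f_2)=0$ if each $f_i$ is regular above $P_i$ and $f_1,f_2$ have no common pole.}
\smallskip

We show that $(**)$ implies $B(g_1,g_2)=0$ for any pair with $g_i$ regular on $P_i$. The hypothesis $(**)$ is preserved when $K$ is replaced by a finite extension and the $P_i$ by their preimages.

\emph{Step 1: reduction to cocharacters.} Apply (T4) to $g_1$ and to the union of $P_1$ with the poles of $g_2$. The regular term contributes $0$ by $(**)$. By Lemma \ref{lres} c), we may thus assume that $g_1=\chi_1(u_1)$. Here $u_1$ is a unit on $P_1$, and $\chi_1$ is defined outside a finite set $Q_1$ which avoids $P_1$ and the poles of $g_2$.

Next apply (T4) to $g_2$ and $P_2\cup Q_1\cup|u_1|$, a set containing the poles of $g_1$. In the same way we may assume that $g_2=\chi_2(u_2)$. Here $u_2$ is a unit on $P_2\cup Q_1$, and $\chi_2$ is defined outside a finite set $Q_2$ which avoids $P_2\cup Q_1\cup|u_1|$.

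Put $S_1=P_1\cup Q_2$ and $S_2=P_2\cup Q_1$. Let $U_i\subset K^*$ be the group of functions which are units on $S_i$, so that $u_i\in U_i$. By $(**)$, the biadditive map
\[\beta:U_1\times U_2\to\mathcal K,\qquad\beta(u,w)=B(\chi_1(u),\chi_2(w)),\]
vanishes when $|u|\cap|w|=\emptyset$. We shall prove that $\beta=0$.

\emph{Step 2: $\beta$ is a sum of local terms.} For $c\notin S_1\cup S_2$, call $(u,w)\in U_1\times U_2$ a \emph{pair at $c$} if $v_c(u)=v_c(w)=1$ and $|u|\cap|w|=\{c\}$. Such pairs exist by weak approximation. Given two of them, $(u,w)$ and $(u',w')$, choose $u''$ such that $(u'',w)$ and $(u'',w')$ are also pairs at $c$. Then
\[\beta(u,w)=\beta(u'',w)=\beta(u'',w')=\beta(u',w').\]
Denote this common value by $\epsilon_c$.

Now let $(u,w)\in U_1\times U_2$ be arbitrary. For $c\in|u|\cap|w|$, choose a pair $(u_c,w_c)$ at $c$ with $|u_c|\cap|w|=\{c\}$. The vanishing of $\beta$ on disjoint supports gives $\beta(u,w)=\sum v_c(u)\beta(u_c,w)$ and $\beta(u_c,w)=v_c(w)\beta(u_c,w_c)$. Hence
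\begin{equation}\label{local}
\beta(u,w)=\sum_{c\notin S_1\cup S_2}v_c(u)v_c(w)\epsilon_c.
\end{equation}

\emph{Step 3: the local terms vanish.} Let $t\in K-\{0,1\}$ take the value $0$ on $Q_1$, the value $1$ on $Q_2$, and the value $a$ on the rest of $S_1\cup S_2$. Then $t\in U_1$ and $1-t\in U_2$. We claim that every term $R_c$ in the sum defining $\beta(t,1-t)$ is zero.

It suffices to check this with $h$ replaced by a uniformiser $\pi$ at $c$, where \eqref{unif} applies. If $c\in Q_1$, the second entry is $\chi_2(1)=0$. If $c\in Q_2$, the first entry is $\chi_1(1)=0$. Elsewhere the first two entries are $\chi_1((t,\pi)_c)$ and $\chi_2((1-t,\pi)_c)$. The symbol then vanishes by Lemma \ref{lstein}, because
\[\{(t,\pi)_c,(1-t,\pi)_c\}=\partial_c\{t,1-t,\pi\}=0.\]
This proves the claim. By \eqref{local}, we obtain
\[\sum_{x\text{ pole of }t}v_x(t)^2\epsilon_x=0.\]
For $c\notin S_1\cup S_2$, apply this to the two functions of Lemma \ref{lapprox} and subtract. The result is $\epsilon_c=0$.
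\end{proof}

\begin{thm}\label{tmain}
Let $k$ be any field and $\sF_1,\dots,\sF_n$ tame sheaves over $k$, for example semi-abelian varieties. Then $\Phi$ induces an isomorphism
\[K(k;\sF_1,\dots,\sF_n)\iso\Hom_{\DM_-^\eff}(\Z,\sF_1[0]\otimes\dots\otimes\sF_n[0]).\]
Both groups are the quotient of the Mackey product by the elementary relations alone.
\end{thm}

\begin{proof}
By Lemma \ref{lres} a) and b), the class in $\mathcal K$ of the geometric relation for $(g,h)$ is $R(g,h)$. It vanishes by Theorem \ref{trec}. Together with Theorem \ref{tfact}, this shows that the three kinds of relations in \S\ref{relations} generate the same subgroup. We conclude by Proposition \ref{pgeo} and Lemma \ref{lgeo}. Semi-abelian varieties are tame by Proposition \ref{psemi}.
\end{proof}

\begin{cor}\label{stalks}
Let $\sG_1,\dots,\sG_n$ be homotopy invariant Nisnevich sheaves with transfers over a perfect field $k_0$. For every finitely generated extension $k/k_0$,
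\[K(k;(\sG_1)_k,\dots,(\sG_n)_k)\simeq(\sG_1\otimes_{\HI_\Nis}\dots\otimes_{\HI_\Nis}\sG_n)(k).\]
\end{cor}

\begin{proof}
The right hand side is the value at $k$ of $h_0$ of the presheaf tensor product. The restriction functor of \S\ref{descent} commutes with $h_0$ and $\otimes_\PST$. Apply Lemma \ref{lhom}, Proposition \ref{pperf} and Theorem \ref{tmain}.
\end{proof}

\section{A wound unipotent group}

\begin{para}\label{wound}
Let $k$ be imperfect of characteristic $p$. Take $a\in k-k^p$ and a power $q\ge4$ of $p$. Consider the classical form of the additive group (see \cite{russell})
\[W=\{(x,y)\in\G_a^2\mid y^q=x+ax^q\}.\]
If $E/k$ is separable, then $a\notin E^p$, and comparing leading coefficients shows that $W(E[t])=W(E)$. Hence $W\in\HI_\Nis$.

Let $M=(W\oM\cdots\oM W)(k)$, with $q$ factors. Lemma \ref{lgroup} and Proposition \ref{pgeo} give a surjection
\begin{equation}\label{PhiW}
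M\to\Hom_{\DM_-^\eff}(\Z,W[0]^{\otimes q}).
\end{equation}
Define poles by means of the subgroups $W(\sO_c)$. Let $N\subset M$ be generated by Somekawa's relations, where we allow \emph{every} element of $W(k(c))$ as the value of a local symbol at a pole $c$.
\end{para}

\begin{thm}\label{twound}
The kernel of \eqref{PhiW} is not contained in $N$.
\end{thm}

\begin{proof}
Traces on $W$ are field traces of the coordinates. So there is a homomorphism $\tau:M\to k$ with
\[\tau\{w_1,\dots,w_q\}_{E/k}=\Tr_{E/k}\bigl(x(w_1)\cdots x(w_{q-1})\,y(w_q)\bigr).\]
It kills all symbols over inseparable extensions.

The map $y:W\to\A^1$ is finite, and $x$ has minimal polynomial $X^q+X/a-y^q/a$ over $k(y)$, with derivative $1/a$. Euler's formula gives $\Tr_{k(W)/k(y)}(x^{q-1}y)=y/a$. Put
\[\zeta=\sum_{c\in W}v_c\Bigl(\frac{y-1}{y}\Bigr)\{c,\dots,c\}_{k(c)/k}.\]
This element lies in the kernel of \eqref{PhiW} by Proposition \ref{pgeo}, and $\tau(\zeta)=1/a\ne0$. It remains to show that $\tau(N)=0$.

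Let $g\in W(K)^q$ be separated, and put $f=x(g_1)\cdots x(g_{q-1})y(g_q)$. If $c$ is a pole of $g_i$, then $z=1/x(g_i)$ vanishes at $c$, and $s=y(g_i)/x(g_i)$ satisfies
\begin{equation}\label{sz}
s^q=a+z^{q-1}.
\end{equation}
Thus $s\in\sO_c$, the extension $k(c)/k$ is inseparable, and $f\in z^{-1}\sO_c$. So $\tau$ sends any relation attached to $(g,h)$ to
\[\nu(h)=\sum_{c\text{ not a pole}}v_c(h)\Tr_{k(c)/k}f(c).\]
Since $\nu$ is a homomorphism, we may assume that $v_c(h)\in\{0,1\}$ at every pole, and that $h$ is transcendental over $k$.

For a place $c$ above a place $b$ of $k(h)$, let $\Tr_c$ be the trace between the completed fields. We claim that, at a pole,
\begin{equation}\label{different}
\Tr_c(z^{2-q}\widehat\sO_c)\subset\widehat\sO_b.
\end{equation}
If $K/k(h)$ is inseparable, then $\Tr_c=0$. Otherwise choose a derivation $D$ of $k$ with $Da=1$, and extend it to $k(h)$ by $Dh=0$. It preserves $\sO_b$, so it extends continuously to $\widehat\sO_b$, and then to $K_c$. By \eqref{sz}, $Dz=z^{2-q}$.

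Fix a basis of $\widehat\sO_c$ over $\widehat\sO_b$, and let $D_0$ act as $D$ on the coordinates. Then $\Gamma=D-D_0$ is a linear operator on $K_c$, and multiplication by $Dz$ equals $[D_0,z]+[\Gamma,z]$. The first commutator has an integral matrix. For $u\in\widehat\sO_c$, the operator $u[\Gamma,z]=[u\Gamma,z]$ has trace zero. This proves \eqref{different}.

It follows that $\Tr_{K/k(h)}f$ is regular on $\P^1$, hence constant. At a pole $c$ above $0$ we have $f/h\in z^{-2}\sO_c$, so $\Tr_c(f)\in h\widehat\sO_b$ by \eqref{different} and $q\ge4$. There are no poles above $\infty$. Therefore $\nu(h)$ is the difference of the values of $\Tr_{K/k(h)}f$ at $0$ and $\infty$, which is zero.
\end{proof}

\section{Zero-cycles on products}

\begin{para}
Let $X$ be a separated $k$-scheme of finite type, and let $\underline{CH}_0(X)$ be the Mackey functor $E\mapsto CH_0(X_E)$. Declare every element regular everywhere, let $g(c)$ be the specialisation of $g$ \cite[20.3]{fulton}, and put $\partial_c(g,h)=v_c(h)g(c)$. Conditions (T1) and (T2) follow from the compatibility of intersection with a principal divisor with flat pull-back and proper push-forward. Conditions (T3) and (T4) are trivial. So $\underline{CH}_0(X)$ is a tame Mackey functor. For $x\in X(K)$, the value of $[x]$ at $c$ is $[x(c)]$ if $x\in X(\sO_c)$, and $0$ otherwise.

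Following \cite{rost}, put
\[A_0(X,K_r^M)=\Coker\Bigl(\bigoplus_{y\in X_{(1)}}K_{r+1}^M(k(y))\to\bigoplus_{x\in X_{(0)}}K_r^M(k(x))\Bigr).\]
For $X$ quasi-projective this is the higher Chow group $CH_{-r}(X,r)$, by localisation and the theorem of Nesterenko--Suslin and Totaro \cite{totaro}.

The next theorem is \cite[Th. 1.5]{ky} for quasi-projective schemes in characteristic $0$. As noted there, that proof also works over perfect fields for smooth projective varieties, or after inverting the characteristic. Earlier cases for smooth projective varieties are due to Raskind--Spie\ss\ \cite{rs} and Akhtar \cite{akhtar}.
\end{para}

\begin{thm}\label{tcycles}
Let $X_1,\dots,X_n$ be separated schemes of finite type over any field $k$, with product $X$. Then, with $r\ge0$ copies of $\G_m$,
\[K(k;\underline{CH}_0(X_1),\dots,\underline{CH}_0(X_n),\G_m,\dots,\G_m)\simeq A_0(X,K_r^M).\]
\end{thm}

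\begin{proof}
Call the left hand side $\mathcal K$. External product and push-forward define a map $\alpha$ from the Mackey product to $A_0(X,K_r^M)$. By (T2) and the projection formula, Somekawa's relations are generated by those for families
\[g=([x_1],\dots,[x_n],u_1,\dots,u_r),\qquad x=(x_i)\in X(K).\]
Let $V\subset C_K$ be the domain of definition of $x$. Then $x:V\to X$ is proper. Up to sign, $\alpha$ maps the relation to the push-forward of the boundary of $\{u_1,\dots,u_r,h\}$ on $V$. This is zero in $A_0(X,K_r^M)$ by \cite[4.6]{rost}, so $\alpha$ factors through $\mathcal K$.

For $E/k$ finite, $x\in X(E)$ and $\xi\in K_r^M(E)$, Lemma \ref{lstein} defines an element $[x,\xi]_E=\{[x_1],\dots,[x_n],\xi\}_{E/k}$. These elements generate $\mathcal K$. For $x\in X(K)$ and $V$ as above, Theorem \ref{trec} and \eqref{explicit} give
\begin{equation}\label{cyclerec}
\sum_{c\in V}[x(c),\partial_c\eta]_{k(c)}=0\qquad(\eta\in K_{r+1}^M(K)).
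\end{equation}
Take $K=E(t)$ and $x\in X(E)$. The Bass--Tate definition of the norm \cite{bt} then shows that $[x,\xi]_{E'}=[x,N_{E'/E}\xi]_E$ for simple finite extensions $E'/E$, hence for all finite extensions.

Consequently the map $\bigoplus_{x\in X_{(0)}}K_r^M(k(x))\to\mathcal K$ given by $\xi\mapsto[x,\xi]_{k(x)}$ is onto. It kills the boundaries, by \eqref{cyclerec} for $K=k(y)$ with $y\in X_{(1)}$. The induced surjection $A_0(X,K_r^M)\to\mathcal K$ has $\alpha$ as a left inverse, so it is bijective.
\end{proof}

\appendix

\section{Strict homotopy invariance}\label{app}

All cohomology is Nisnevich cohomology. The following theorem is Voevodsky's for $k$ perfect \cite[13.8]{mvw}; for general $k$ see \cite{dru}. The proof below uses the projective line as in the effacement argument of Gabber and of Colliot-Th\'el\`ene, Hoobler and Kahn \cite{cthk}.

\begin{thm}\label{tshi}
Let $k$ be any field and $\sF\in\HI_\Nis$. For all $X\in Sm/k$ and all $i$, the map $H^i(X,\sF)\to H^i(X\times\A^1,\sF)$ is bijective.
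\end{thm}

\begin{para}
Finite fields are perfect, so we assume that $k$ is infinite. Call a noetherian scheme \emph{essentially smooth} if it is a filtered limit of smooth $k$-schemes with affine \'etale transition maps. The sheaf $\sF$ and its cohomology extend to such schemes by continuity. We use three results of Voevodsky which do not require perfectness.
\begin{itemize}
\item[(V1)] If $E$ is the field of rational functions of a smooth variety, then $H^i(\A^1_E,\sF)=0$ for $i>0$ \cite[22.7]{mvw}.
\item[(V2)] Let $S$ be local and essentially smooth, $Z\subset S$ closed, and $Y\to S$ \'etale and an isomorphism over $Z$. Then
\[\sF(S-Z)\oplus\sF(Y)\to\sF(Y-Z)\]
is onto \cite[Lecture 21 and proof of 22.2]{mvw}.
\item[(V3)] Let $T$ be local and essentially smooth. Let $Z,Z'\subset\P^1_T$ be disjoint closed subsets, finite over $T$, with $\infty_T\subset Z'$. Then
\[\sF(\A^1_T-Z)\oplus\sF(\P^1_T-Z')\to\sF(\P^1_T-Z-Z')\]
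is onto.
\end{itemize}
Statement (V3) is \cite[21.6]{mvw} for the covering morphism of standard triples $(\P^1_T,Z',Z)\to(\P^1_T,\infty_T,Z)$. The latter triple is split over $\A^1_T$, because the diagonal of the affine line is a principal divisor.
\end{para}

\begin{para}\label{theta}
For $T$ essentially smooth, write $\sF(T\times\G_m)=\sF(T)\oplus\sF_{-1}(T)$ using the unit section, and let $p:\P^1_T\to T$ be the projection. Pull-back and the Mayer--Vietoris boundary for the two standard charts define a morphism
\[\theta_T:\sF\oplus\sF_{-1}[-1]\to Rp_*\sF\]
in the derived category of Nisnevich sheaves on $T$. If $\theta_T$ is an isomorphism, every class in $H^i(\P^1_T,\sF)$ is the sum of a pull-back from $T$ and a class vanishing on both charts. In that case, a class which vanishes on $\infty_T$ also vanishes on $\A^1_T$.
\end{para}

\begin{lemma}\label{lP1}
Suppose that $H^i(S,\sF)=0$ for $i>0$ and all local essentially smooth $S$ of dimension $\le d$. Then $\theta_T$ is an isomorphism whenever $\dim T\le d$.
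\end{lemma}

\begin{proof}
We may assume that $T$ is henselian local. Put $P=\P^1_T$. By the Mayer--Vietoris sequence and the homotopy invariance of $\sF$, it suffices to show that $H^i(P,\sF)=0$ for $i\ge2$, and that every class in $H^1(P,\sF)$ vanishes on both charts.

The local scheme of $P$ at the generic point of the closed fibre has dimension $\le d$. So every class of positive degree is supported on a closed subset $Z$ avoiding that point. Such a $Z$ is finite over $T$, hence a disjoint union of henselian local schemes. We may assume that $Z$ is local, with closed point $z$. Let $P^h$ be the henselisation of $P$ at $z$. Excision gives $H^i_Z(P,\sF)=H^i_Z(P^h,\sF)$.

For $i\ge2$, this group is $H^{i-1}(P^h-Z,\sF)$. The local scheme of $P^h$ at the generic point of its closed fibre again has dimension $\le d$. So a given element of this group vanishes outside a closed subset $Z_1\supset Z$ of $P^h$ avoiding that point. Since $T$ is henselian, $Z_1$ is finite over $T$. Its image $Z_2$ in $P$ is closed, local and finite over $T$, and our element maps to zero in $H^i_{Z_2}(P,\sF)$. Thus $H^i(P,\sF)=0$.

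For $i=1$, the group is $\Coker(\sF(P^h)\to\sF(P^h-Z))$. By (V2), any element of it is the boundary of a section over $P-Z-Z'$, for some closed subset $Z'$ not containing $z$. Such a $Z'$ is finite over $T$ and disjoint from $Z$. If $b\in\P^1(k)$ and $z\notin b_T$, we may add $b_T$ to $Z'$. Then (V3), after a change of coordinate, shows that our class vanishes on $P-b_T$. In particular it is supported on $b_T$ for some $b\ne0,\infty$. The same argument with $Z=b_T$ shows that it vanishes on both charts.
\end{proof}

\begin{lemma}\label{leff}
Let $Y$ be $\Spec k$ or $\A^1$. Suppose that $\theta_{T\times Y}$ is an isomorphism for all local essentially smooth $T$ of dimension $d$. If $x$ is a point of codimension $d+1$ on a smooth variety $X$, then $H^i(\Spec\sO_{X,x}\times Y,\sF)=0$ for $i>0$.
\end{lemma}

\begin{proof}
After shrinking $X$, a given class comes from $X\times Y$. It vanishes over the generic point of $X$, by (V1) if $Y=\A^1$. So it is supported on $Z\times Y$, for a proper closed subset $Z$ containing $x$.

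Gabber's presentation lemma \cite[Th. 3.1.1]{cthk} holds over every infinite field. After shrinking $X$ around $x$, it gives an \'etale map $X\to\A^1_V$, with $V$ open in an affine space, which maps $Z$ isomorphically onto a closed subscheme finite over $V$ whose preimage is $Z$. The local scheme $T$ of $V$ at the image of $x$ has dimension $d$. By excision, our class is the pull-back of a class on $\P^1_{T\times Y}$ whose support is disjoint from $\infty$. That class vanishes on $\A^1_{T\times Y}$ by \S\ref{theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tshi}]
The hypothesis of Lemma \ref{lP1} is trivial for $d=0$. If it holds for $d$, it holds for $d+1$, by Lemma \ref{lP1}, Lemma \ref{leff} with $Y=\Spec k$, and passage to the limit. Hence $\theta_T$ is always an isomorphism. Lemma \ref{leff} with $Y=\A^1$, together with (V1), now shows that the higher direct images of $\sF$ under $X\times\A^1\to X$ vanish. The direct image is $\sF$, and the theorem follows from the Leray spectral sequence.
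\end{proof}

\end{document}
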